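# A Short Proof that Bounded Context Switching for Valence Systems is in NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer, Muskalla, and Zetzsche showed that reachability under bounded context switching is in NP for valence systems over arbitrary graph monoids. We give a short, self-contained proof. We join the operations that cancel by arcs and observe that arcs leaving the same context never cross. This cuts the computation into blocks whose order, pairing, and required commutations depend only on the number of contexts. The algorithm guesses states and alphabets for these blocks and checks each pair of contexts separately.

## 1 Introduction

Reachability is undecidable for recursive threads with a shared finite memory. It becomes decidable if one only explores computations that change the active thread at most $k$ times [9]. Meyer, Muskalla, and Zetzsche [8] extended this restriction, bounded context switching (BCS), to valence systems. These are finite automata with a storage described by a graph, and they cover stacks, counters, and many combinations of the two. The main theorem of [8] is that BCS reachability is in NP, whatever the graph.

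Our contribution is a simpler proof of this theorem. It applies to all graphs, with or without self-loops, and the graph may be part of the input. No external result is needed.

The proof in [8] follows a rewriting sequence that reduces a computation to the empty word. It defines blocks as maximal factors that cancel against each other. It then shows that blocks factorize the contexts uniquely, that they can be eliminated by swapping and canceling, and that there are few of them. This takes six lemmas and two propositions. The algorithm lifts block rewriting to automata, constructs inverse automata, and guesses a sequence of rewriting steps.

We replace the rewriting sequence by a static object, a matching on the positions of the computation. Arcs of the matching cross only if their symbols are distinct and independent, and a context contains no two such symbols. This one observation determines how many blocks there are, where they lie, and which of them must commute. The decomposition now takes one lemma and one short theorem. Since its shape is known in advance, the algorithm needs neither rewriting on automata nor inverse automata.

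**Related Work.** From [8] we keep the overall plan: guess an alphabet for each context, saturate, and guess states and alphabets for quadratically many blocks. The block rewriting used there comes from Lohrey and Zetzsche [7]. Shetty, Krishna, and Zetzsche [10] build on [8] to treat scope-bounded computations. We are not aware of another proof of the NP bound.

Our matchings adapt the dual van Kampen diagrams of right-angled Artin groups, see Crisp and Wiest [4] and Kim [6]. The closest precursor of our decomposition is due to Casals-Ruiz and Kazachkov [3, Lemma 3.2]. They split a trivial product of geodesic words in such a group into mutually inverse pieces. The arrangement (B1) below and the idea of deriving it from crossings are theirs. Their factorization holds only after commuting letters, which an automaton cannot do. We use that for contexts it holds letter by letter. We also allow operations with only one-sided inverses, and we add the commutation condition that yields a converse. The saturation is the classical construction of Benois [1], see also Book and Otto [2].

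## 2 Valence Systems over Graph Monoids

The model is that of [8, 11].

**Graph Monoids.** Let $G=(V,I)$ be a finite graph, where the *independence relation* $I\subseteq V\times V$ is symmetric. The vertices are called *symbols*, and a symbol $o$ is *looped* if $o\,I\,o$. Each symbol $o$ has two *operations*, $o^+$ and $o^-$. A *computation* is a word of operations.

Let $\cong$ be the least congruence on computations such that $o^+o^-\cong\varepsilon$ for all $o$, and $ab\cong ba$ for all operations $a,b$ whose symbols are related by $I$. The quotient by $\cong$ is the *graph monoid* $\mathbb M_G$.

For sets of symbols, $X\,I\,Y$ means $X\times Y\subseteq I$. For computations, $u\,I\,v$ means that this holds for the sets of symbols occurring in $u$ and $v$. In that case $uv\cong vu$.

A *canceling pair* is a word $o^+o^-$, or a word $o^-o^+$ with $o$ looped. We write $u\mapsto v$ if $v$ results from $u$ by deleting a factor that is a canceling pair. Thus $u\mapsto^* v$ implies $u\cong v$. A computation without such a factor is *irreducible*.

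The congruence $\cong$ is generated by three *moves*:

- swap two neighboring operations whose symbols are distinct and independent;
- insert a canceling pair;
- delete a canceling pair.

Indeed, the only other nontrivial defining relation is $o^+o^-\cong o^-o^+$ for looped $o$, which is a deletion followed by an insertion.

**Valence Systems.** A *valence system* $A$ has a finite set $Q$ of states and transitions labeled by an operation or by $\varepsilon$. We write $p\xrightarrow{w}q$ if some path from $p$ to $q$ has label $w$. For $X\subseteq V$, the *restriction* $A[X]$ keeps the $\varepsilon$-transitions and the transitions whose symbol is in $X$.

A *run* is a path for which every prefix of the label is right-invertible in $\mathbb M_G$. We only consider labels $w\cong\varepsilon$. For these the condition is automatic, because the rest of $w$ is a right inverse of the prefix. We can therefore work with paths throughout.

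## 3 Bounded Context Switching

A set of symbols is *dependent* if no two distinct members are related by $I$. It may contain looped symbols. A computation is dependent if the symbols occurring in it form a dependent set.

**Definition 3.1** ([8])**.** The *contexts* of a computation $w$ are obtained by repeatedly removing the longest dependent prefix until nothing is left. We write $cs(w)$ for the number of contexts minus one.

The following routine lemma, proved in Appendix A, lets us forget that the prefixes are chosen greedily.

**Lemma 3.2.** *We have $cs(w)\le k$ if and only if $w$ is a product of $k+1$ dependent, possibly empty, computations.*

> **Reachability under bounded context switching (BCSREACH)**
>
> **Given:** A graph $G$, a valence system $A$ over $G$, states $q_{\mathit{init}}$ and $q_{\mathit{fin}}$, and $k\in\mathbb N$ in unary.
>
> **Decide:** Is there a computation $w$ with $q_{\mathit{init}}\xrightarrow{w}q_{\mathit{fin}}$, $w\cong\varepsilon$, and $cs(w)\le k$?

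**Theorem 3.3** ([8])**.** *BCSREACH is in NP.*

The proof has two steps. Section 4 characterizes when a product of dependent, irreducible computations is congruent to $\varepsilon$, using three conditions on blocks. Section 5 turns these into three conditions on a certificate of polynomial size.

## 4 Block Decomposition

Let $p,q,r,s$ be distinct numbers. The pairs $\{p,q\}$ and $\{r,s\}$ *cross* if exactly one of $r,s$ lies between $p$ and $q$. This relation is symmetric.

**Definition 4.1.** A *block decomposition* of computations $v_1,\dots,v_m$ consists of possibly empty computations $u_{i,j}$, for all $i\neq j$ in $\{1,\dots,m\}$, such that:

- **(B1)** $v_i=u_{i,i-1}\cdots u_{i,1}\;u_{i,m}\cdots u_{i,i+1}$ as words, for all $i$;
- **(B2)** $u_{i,j}u_{j,i}\mapsto^*\varepsilon$ for all $i<j$;
- **(B3)** $u_{i,j}\;I\;u_{g,h}$ whenever $\{i,j\}$ and $\{g,h\}$ cross.

The block $u_{i,j}$ is the part of $v_i$ that cancels against $v_j$. For example, with $m=4$ the product $v_1v_2v_3v_4$ reads
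$$(u_{1,4}\,u_{1,3}\,u_{1,2})\,(u_{2,1}\,u_{2,4}\,u_{2,3})\,(u_{3,2}\,u_{3,1}\,u_{3,4})\,(u_{4,3}\,u_{4,2}\,u_{4,1}).$$
Canceling neighbors leaves $u_{1,4}\,u_{1,3}\,u_{2,4}\,u_{3,1}\,u_{4,2}\,u_{4,1}$. Since $\{1,3\}$ and $\{2,4\}$ cross, we may swap $u_{1,3}$ with $u_{2,4}$, and then everything cancels.

**Theorem 4.2.** *Let $v_1,\dots,v_m$ be computations.*

1. *If each $v_i$ is dependent and irreducible and $v_1\cdots v_m\cong\varepsilon$, then they have a block decomposition.*
2. *If they have a block decomposition, then $v_1\cdots v_m\cong\varepsilon$.*

**Matching the Operations.** For the first part, we record which operations cancel.

**Definition 4.3.** A *diagram* of a computation is a partition of its positions into pairs, called *arcs*, such that:

- **(D1)** the two operations of each arc, read from left to right, form a canceling pair;
- **(D2)** arcs that cross have distinct, independent symbols.

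The symbol of an arc is the common symbol of its two ends. We write $p'$ for the *partner* of position $p$, the other end of its arc.

**Lemma 4.4.** *Every computation $w\cong\varepsilon$ has a diagram.*

*Proof.* The empty word has one, so it suffices to show that each move preserves the existence of a diagram.

*Swap.* The two operations have distinct symbols and hence lie on different arcs. Let the ends of these arcs move with them. No arc is reversed, and the only possible new crossing is between these two arcs, which (D2) permits.

*Insertion.* Join the two new positions by an arc. It crosses nothing.

*Deletion.* Let $p$ and $q=p+1$ be the deleted positions, and let $o$ be their symbol. If $\{p,q\}$ is an arc, remove it. Otherwise, the arcs $\{p,p'\}$ and $\{q,q'\}$ have the same symbol and so do not cross. It follows that $o$ is looped: if not, $p$ carries $o^+$ and $q$ carries $o^-$, and (D1) forces the crossing $q'<p<q<p'$.

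Replace the two arcs by $\{p',q'\}$. Its ends carry $o^+$ and $o^-$ in some order, so (D1) holds. Suppose another arc crosses $\{p',q'\}$. Then exactly one of $p',q'$ lies between its ends, whereas both or neither of the neighbors $p,q$ do. So it crossed $\{p,p'\}$ or $\{q,q'\}$, and its symbol is distinct from and independent of $o$. Hence (D2) holds. ∎

**Reading Off the Blocks.**

*Proof of Theorem 4.2(1).* Fix a diagram of $v_1\cdots v_m$. As $v_i$ is dependent, (D2) gives:

$$\text{Two arcs that each have an end in } v_i \text{ do not cross.}\tag{$*$}$$

No arc has both ends in the same $v_i$. Otherwise, take a shortest such arc. By $(*)$, a position between its ends would belong to a shorter one. So its ends are neighbors, contradicting the irreducibility of $v_i$.

Now let $p<q$ be positions in $v_i$. By $(*)$, if their partners lie on the same side of $v_i$, then $q'<p'$. If they lie on different sides, then $p'$ is the one on the left. Hence, as we read $v_i$ from left to right, the partners first move leftwards through $v_{i-1},\dots,v_1$ and then leftwards through $v_m,\dots,v_{i+1}$. The positions of $v_i$ with partner in $v_j$ therefore form a factor $u_{i,j}$, and (B1) holds.

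For $i<j$, the arcs between $u_{i,j}$ and $u_{j,i}$ are nested. Deleting them from the inside out gives (B2), by (D1). Finally, if $\{i,j\}$ and $\{g,h\}$ cross, then every arc between $v_i$ and $v_j$ crosses every arc between $v_g$ and $v_h$. So (D2) gives (B3). ∎

**Canceling the Blocks.**

*Proof of Theorem 4.2(2).* We erase the pairs $u_{i,j},u_{j,i}$ with $i<j$ from the product, in order of increasing $j-i$. When we reach $i,j$, all other blocks with both indices in $[i,j]$ and a smaller index difference are gone. By (B1), each block still standing between $u_{i,j}$ and $u_{j,i}$ is thus some $u_{g,h}$ with $i<g<j$ and $h\notin[i,j]$. It commutes with $u_{i,j}$ by (B3). So we can move $u_{i,j}$ next to $u_{j,i}$ and erase both by (B2), without changing the congruence class. In the end, $\varepsilon$ remains. ∎

## 5 Decision Procedure

Fix an instance $G,A,q_{\mathit{init}},q_{\mathit{fin}},k$ of BCSREACH.

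**Saturating.** The only subroutine we need is the closure of an automaton under $\mapsto$. It is standard [1, 2], and Appendix B contains a proof.

**Lemma 5.1.** *Given a valence system $B$, one can compute in polynomial time a valence system $sat(B)$ with the same states and the following property: $p\xrightarrow{v}q$ in $sat(B)$ if and only if $p\xrightarrow{u}q$ in $B$ for some $u\mapsto^* v$.*

**Guessing the Blocks.** Put $m=k+2$. The last of our $m$ factors will be empty. It only ensures $m\ge2$, so that every factor has at least one block. We order the index pairs $(i,j)$, $i\ne j$, in the way their blocks appear in $v_1\cdots v_m$ under (B1).

**Definition 5.2.** A *certificate* consists of dependent sets $D_1,\dots,D_m\subseteq V$ with $D_m=\emptyset$ and, for each index pair $(i,j)$, a set $X_{i,j}\subseteq V$ and states $s_{i,j},t_{i,j}$. Let
$$L_{i,j}=\{\,u \mid s_{i,j}\xrightarrow{u}t_{i,j}\text{ in } sat(A[D_i])[X_{i,j}]\,\}.$$
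The certificate is *valid* if:

- **(C1)** in the order of the index pairs, the first $s_{i,j}$ is $q_{\mathit{init}}$, each $t_{i,j}$ equals the $s$-state of the next pair, and the last $t_{i,j}$ is $q_{\mathit{fin}}$;
- **(C2)** for all $i<j$, some $x\in L_{i,j}L_{j,i}$ satisfies $x\mapsto^*\varepsilon$;
- **(C3)** $X_{i,j}\;I\;X_{g,h}$ whenever $\{i,j\}$ and $\{g,h\}$ cross.

**Proposition 5.3.** *The instance is positive if and only if it has a valid certificate.*

*Proof.* Suppose $w$ witnesses that the instance is positive. By Lemma 3.2, we can write $w=w_1\cdots w_m$ with all $w_i$ dependent and $w_m=\varepsilon$. Let $D_i$ be the set of symbols in $w_i$, and choose an irreducible $v_i$ with $w_i\mapsto^* v_i$. By Lemma 5.1, $v_i$ labels a path in $sat(A[D_i])$ with the same endpoints as the subpath for $w_i$.

The $v_i$ are dependent and $v_1\cdots v_m\cong w\cong\varepsilon$, so Theorem 4.2(1) provides blocks $u_{i,j}$. Cut the paths for the $v_i$ according to (B1). Let $s_{i,j},t_{i,j}$ be the endpoints of the piece for $u_{i,j}$, and let $X_{i,j}$ be the set of symbols in $u_{i,j}$. Then (C1) holds and $u_{i,j}\in L_{i,j}$. Conditions (C2) and (C3) follow from (B2) and (B3).

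Conversely, take a valid certificate. For each $i<j$, use (C2) to choose $u_{i,j}\in L_{i,j}$ and $u_{j,i}\in L_{j,i}$ satisfying (B2). Every block is chosen exactly once. Define the $v_i$ by (B1). Since (C3) implies (B3), Theorem 4.2(2) gives $v_1\cdots v_m\cong\varepsilon$.

By (C1), the $v_i$ label consecutive paths leading from $q_{\mathit{init}}$ to $q_{\mathit{fin}}$, the $i$-th one in $sat(A[D_i])$. Lemma 5.1 replaces the $i$-th path by a path in $A[D_i]$ with the same endpoints and a label $w_i\cong v_i$. Hence $w=w_1\cdots w_m$ satisfies $q_{\mathit{init}}\xrightarrow{w}q_{\mathit{fin}}$ in $A$ and $w\cong\varepsilon$. All $w_i$ are dependent and $w_m=\varepsilon$, so $cs(w)\le k$ by Lemma 3.2. ∎

**Checking the Certificate.**

*Proof of Theorem 3.3.* A certificate consists of $O(m^2)$ states and sets of symbols. As $k$ is unary, it has polynomial size. Dependence of the $D_i$, (C1), and (C3) are checked by inspection.

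For (C2), join disjoint copies of the systems defining $L_{i,j}$ and $L_{j,i}$ by an $\varepsilon$-transition from $t_{i,j}$ in the first to $s_{j,i}$ in the second. In the resulting system $B$, the paths from $s_{i,j}$ in the first copy to $t_{j,i}$ in the second have exactly the labels $L_{i,j}L_{j,i}$. By Lemma 5.1, (C2) holds for $i,j$ if and only if $sat(B)$ has an $\varepsilon$-labeled path between these two states. So validity is decidable in polynomial time, and Proposition 5.3 completes the proof. ∎

## 6 Conclusion

The NP bound for BCS reachability comes down to the fact that arcs leaving a common context do not cross. This fixes one arrangement of blocks for all computations and all graphs. Once states and alphabets are guessed, what remains is one pushdown-style reachability query for each pair of contexts.

We have not addressed the finer results of [8] for fixed graphs. It would be interesting to see whether diagrams also shorten the analysis of scope-bounded computations [10], or apply to the restrictions that have been studied through the tree-width of matchings [5].

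## A Proofs for Section 3

*Proof of Lemma 3.2.* If $cs(w)\le k$, pad the contexts of $w$ with empty words. Conversely, let $w=w_1\cdots w_{k+1}$ with all $w_i$ dependent. By induction on $i$, the prefix $w_1\cdots w_i$ is gone after at most $i$ removals. Indeed, whatever remains of $w_i$ after $i-1$ removals is a dependent prefix of the remaining word, so the next removal includes it. ∎

## B Proofs for Section 5

*Proof of Lemma 5.1.* Start with $B$. Whenever the current system has a path $p\xrightarrow{ab}q$ for a canceling pair $ab$, add an $\varepsilon$-transition from $p$ to $q$ unless it is already present. The path may itself use $\varepsilon$-transitions. With $n$ states there are at most $n^2$ additions, each found by graph search. Call the result $sat(B)$.

The system $sat(B)$ contains $B$, and by construction the set of labels of its paths between any two states is closed under $\mapsto$. This proves the "if" direction.

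For "only if", consider a path with label $v$. Replace every use of the most recently added transition by the path that caused its addition. This gives a path in the preceding system with the same endpoints and a label $v'\mapsto^* v$. Repeating this for all added transitions leads to a path in $B$ with a label $u\mapsto^* v$. ∎
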